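\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rigidity_theorem}{Rigidity Theorem~\ref{thm:rigidity}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gammahat}{\widehat{\Gamma}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tU}{\widetilde{U}}

\title{Three involutions and rigidity of the simple circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

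\begin{abstract}
Calegari and Chen proved that, up to semiconjugacy and orientation, the mapping
class group of the plane minus a Cantor set has only one nontrivial action on the
circle. We give a short proof using three involutions and the Farey tessellation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout this paper $\Gamma$ is the group of isotopy classes of
orientation-preserving homeomorphisms of the complement of a Cantor set in the
plane. Actions of $\Gamma$ on the circle were found by Calegari
\cite{Calegari_planar} and by Bavard--Walker \cite{Bavard_Walker}. Collapsing the
gaps of the minimal set in Bavard--Walker's {\em conical circle} produces a minimal
action, on the {\em simple circle} $S^1_S$. Calegari--Chen
\cite[Theorem~6.1]{CC_rigidity} proved that every nontrivial action of $\Gamma$ on
the circle collapses onto this one.

Their proof works with rays from infinity to the Cantor set. It finds fixed points
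for ray stabilizers using Mather's acyclicity argument and the bounded Euler class,
obtains generators for $\Gamma$ from the connectivity of the ray graph, and
determines the circular order of the fixed points by an induction on intersection
numbers with varying equators. The proof given here uses neither rays nor
cohomology. It needs a fixed point for just one element, and the only circular
order to be checked is that of three points.

\medskip

The closest earlier argument is that of Mann--Wolff \cite{Mann_Wolff}, for a closed
surface of genus $g$ with a marked point, and we borrow its plan. They place an
orbifold group of signature $(2,2,2,2g)$ between the point-pushing subgroup and the
mapping class group, use normal generation to see that its torsion acts
nontrivially, and recover the whole action from that of the point-pushing subgroup.
To identify this last action they compute an Euler number and apply Matsumoto's
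theorem \cite{Matsumoto}. What we add is the observation that for $\Gamma$ there is
an orbifold group of signature $(2,2,2,\infty)$ in the same position, whose cusp
generator is conjugate in $\Gamma$ to its own square. The conjugacy provides a fixed
point, and the cusp lets us glue ideal triangles instead of computing Euler numbers.

\medskip

{\noindent \bf Statement of Results.}
An action on the circle is {\em semiconjugate} to another if there is an equivariant
continuous monotone map of degree one from the first circle to the second.
After preparations in \S~\ref{sec:normal}--\ref{sec:Farey}, we prove the theorem of
Calegari--Chen in \S~\ref{sec:rigidity}:

\begin{rigidity_theorem}
Let $\rho:\Gamma\to\Homeo^+(S^1)$ be a nontrivial homomorphism. For one of the two
orientations of $S^1$, the action $\rho$ is semiconjugate to the action on the simple
circle. Moreover $\rho$ has a unique minimal set, and the semiconjugacy collapses
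exactly the closures of its gaps.
\end{rigidity_theorem}

There are four steps, one in each section.
\begin{enumerate}
\item A mapping class that moves a point of the Cantor set normally generates $\Gamma$.
\item There are three involutions $a,b,c$ of this kind such that
$\langle a,b,c\rangle$ contains the point-pushing subgroup, and $abc$ is conjugate
to $(abc)^2$.
\item Three nontrivial involutions of the circle whose product has a fixed point act,
up to semiconjugacy, as the half-turns on the sides of an ideal triangle.
\item The point-pushing subgroup is normal, so its action determines that of $\Gamma$.
\end{enumerate}
We quote only textbook facts about surfaces, Fuchsian groups and rotation numbers,
and state them where they are needed. All we use about the simple circle is that the
action on it is minimal; see Remark~\ref{rmk:simple}.

\section{Normal generation}\label{sec:normal}

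Let $K\subset S^2$ be a Cantor set, let $\Sigma=S^2-K$, and choose a point
$o\in\Sigma$ to serve as the point at infinity of the plane. A homeomorphism of
$\Sigma$ extends uniquely to $S^2$, and isotopic homeomorphisms agree on $K$.
We identify $\Gamma$ with the mapping class group of $\Sigma$ with marked point $o$,
and write $\Gammahat$ for the mapping class group of $\Sigma$. We recall two
standard facts.

\smallskip

{\em Tameness} (see \cite[Chapter~13]{Moise} or \cite{Richards}). Any two Cantor sets
in the interior of a sphere, closed disk or closed annulus are related by an
orientation-preserving homeomorphism that fixes the boundary pointwise. In particular
we may take $K$ to be any Cantor set we like.

\smallskip

{\em Point-pushing} (see \cite[\S~4.2]{Farb_Margalit}; finite type plays no role in
these statements). Evaluation at $o$ is a fiber bundle $\Homeo^+(\Sigma)\to\Sigma$,
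which gives the Birman exact sequence
$$\pi_1(\Sigma,o)\to\Gamma\to\Gammahat\to 1.$$
The first map sends a simple loop to a product of opposite Dehn twists in the two
boundary curves of an annular neighborhood.

\begin{defn}[\cite{CC_rigidity}]
A closed disk $D\subset S^2$ is {\em dividing} if $K$ misses $\partial D$ and has
points on both sides of it.
\end{defn}

By tameness, every point of $K$ lies in arbitrarily small dividing disks, and
$\Homeo^+(\Sigma)$ is transitive on dividing disks. Since $\Sigma-D$ is connected,
the stabilizer of $o$ is transitive on the dividing disks $D$ that miss $o$. For
such a disk let $\Gamma_D\subset\Gamma$ consist of the classes of homeomorphisms
supported in $D$. These subgroups are all conjugate.

The next proposition is the planar case of the Purity Theorem of Calegari--Chen
\cite{CC_normal}. As in their proof, we begin with the commutator trick of Anderson
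\cite{Anderson}. We then replace their use of the ray graph by the Birman sequence
and a factorization on the sphere, in the spirit of \cite{Calegari_blog}.

\begin{prop}\label{prop:normal}
If a normal subgroup $N$ of $\Gamma$ contains an element $t$ that moves a point of
$K$, then $N=\Gamma$.
\end{prop}
\begin{proof}
First we show that $N$ contains every $\Gamma_D$. Represent $t$ by a homeomorphism,
and choose a small dividing disk $E$ missing $o$ with $t(E)\cap E=\emptyset$. Then
$\Gamma_E$ commutes with $t\Gamma_Et^{-1}$, so its image in $\Gamma/N$ is abelian.
Take a homeomorphism $w$ supported in $E$ and a disk $D_0\subset E$ whose iterates
$D_n=w^n(D_0)$ are disjoint and shrink to two interior points of $E$ as
$n\to\pm\infty$. By tameness we can arrange that $K\cap E$ consists of these two
points and the iterates of a Cantor set in the interior of $D_0$. Given
$g\in\Homeo^+(\Sigma)$ supported in $D_0$, let $u$ be equal to $w^ngw^{-n}$ on $D_n$
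for each $n\ge 0$, and to the identity elsewhere. Then $g=uwu^{-1}w^{-1}$ represents
a commutator in $\Gamma_E$. So $N$ contains $\Gamma_{D_0}$, and hence every $\Gamma_D$.

Next, $\pi_1(\Sigma,o)$ is generated by essential simple loops. For such a loop, each
boundary curve of an annular neighborhood bounds a dividing disk $D$ missing $o$, and
the Dehn twist in this curve lies in $\Gamma_D$. So $N$ contains the kernel of
$\Gamma\to\Gammahat$.

It remains to see that $N$ maps onto $\Gammahat$. Its image is normal, and therefore
contains every class supported in a dividing disk. Given $f\in\Homeo^+(\Sigma)$,
choose small dividing disks $D,D'$ so that $D'$ misses $D\cup f(D)$, and some point
of $K$ lies outside all three disks. The annulus between $D$ and $D'$ and the annulus
between $f(D)$ and $D'$ both meet $K$ in Cantor sets. By tameness there is
$f_1\in\Homeo^+(\Sigma)$ equal to $f$ on $D$ and to the identity on $D'$. The two
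factors of $f=f_1\cdot(f_1^{-1}f)$ are supported in the dividing disks complementary
to $D'$ and $D$ respectively.
\end{proof}

\section{Three involutions}\label{sec:involutions}

It is convenient to work in the universal cover $\tS$ of $\Sigma$. Let $G$ be the
group of all lifts to $\tS$ of elements of $\Homeo^+(\Sigma)$. It acts on $K$ through
$\Homeo^+(\Sigma)$, and contains the deck group $\pi$ as an infinite normal subgroup.

Fix a point $\tilde{o}$ over $o$. The map $G\to\tS$ given by $g\mapsto g(\tilde{o})$
is the pullback of the evaluation bundle. Its fiber over $\tilde{o}$ is a subgroup of
$G$, a copy of the stabilizer of $o$ in $\Homeo^+(\Sigma)$. Since $\tS$ is simply
connected, the inclusion of this fiber induces an isomorphism on $\pi_0$. Thus we
have a surjective homomorphism
$$G\to\pi_0(G)=\Gamma$$
compatible with the actions on $K$. Concretely, one isotopes $g$ within $G$ until it
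fixes $\tilde{o}$, and projects the result to $\Sigma$.

\begin{prop}\label{prop:involutions}
There are involutions $a,b,c\in G$ such that
\begin{enumerate}
\item each of $a,b,c$ moves a point of $K$;
\item the group $\langle a,b,c\rangle$ contains $\pi$; and
\item $abc$ is conjugate in $G$ to $(abc)^2$.
\end{enumerate}
\end{prop}
\begin{proof}
We choose $K$ to be a limit set in $S^2=\CC\cup\{\infty\}$. Consider the quadrilateral
$$Q=\{z\in\CC \;:\; 0\le \mathrm{Re}\,z\le 2,\ \ \mathrm{Im}\,z\ge 0,\ \ |z|\ge 1\}$$
of Figure~\ref{fig:Q}. The reflections in its sides are, in order,
$$r_1(z)=-\bar z,\qquad r_2(z)=1/\bar z,\qquad r_3(z)=\bar z,\qquad r_4(z)=4-\bar z.$$
Let $U$ be the open upper half-plane. By Poincar\'e's polygon theorem
\cite[IV.H]{Maskit}, the reflections $r_1,r_2,r_4$ generate a discrete group of
hyperbolic isometries of $U$ with fundamental polygon $Q\cap U$. This group is
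nonelementary and the polygon has the free side $[1,2]$. So its limit set
$K\subset\R\cup\{\infty\}$ is a Cantor set, and the images of $[1,2]$ tile the rest
of $\R\cup\{\infty\}$; see \cite[Chapters~5, 8 and 10]{Beardon}. The reflection $r_3$
commutes with the other three and exchanges the two half-planes. Consequently the
images of $Q$ under $W=\langle r_1,r_2,r_3,r_4\rangle$ form a locally finite tiling
of $\Sigma=S^2-K$, and $W$ permutes the tiles freely.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[gray!20] (0,2.3) -- (0,1) arc (90:0:1) -- (2,0) -- (2,2.3) -- cycle;
\draw[gray] (-1.5,0) -- (3,0);
\draw[gray,dashed] (0,1) arc (90:180:1);
\draw[thick] (0,2.3) -- (0,1) arc (90:0:1) -- (2,0) -- (2,2.3);
\fill (0,1) circle (1.3pt);
\fill (1,0) circle (1.3pt);
\fill (2,0) circle (1.3pt);
\node[above left] at (0,1) {$i$};
\node[below] at (1,0) {$1$};
\node[below] at (2,0) {$2$};
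\node[left] at (0,1.8) {$r_1$};
\node at (0.53,0.53) {$r_2$};
\node[below] at (1.5,0) {$r_3$};
\node[right] at (2,1.3) {$r_4$};
\node at (1.15,1.4) {$Q$};
\end{tikzpicture}
\caption{The involutions $a,b,c$ are lifts of the half-turns about the corners
$i,1,2$ of $Q$}\label{fig:Q}
\end{figure}

The convex set $U\cup Q\subset\Sigma$ lifts homeomorphically to a subset
$\tU\cup\tQ$ of $\tS$. Let $s_j$ be the lift of $r_j$ that fixes the $j$th side of
$\tQ$ pointwise, and put
$$a=s_1s_2,\qquad b=s_2s_3,\qquad c=s_3s_4.$$
These cover the involutions $-1/z$, $1/z$ and $4-z$, and each fixes a corner of
$\tQ$. A deck transformation with a fixed point is trivial, so the $s_j$ and $a,b,c$
are involutions. A nontrivial M\"obius transformation fixes at most two points, which
proves (1).

Lift the tiling to $\tS$. Any two tiles are joined by a chain of tiles in which
consecutive ones share a side, and the neighbors of $\tQ$ are the $s_j\tQ$. So for
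each $\gamma\in\pi$ there is a word $s$ in the $s_j$ with $s\tQ=\gamma\tQ$. The
element of $W$ covered by $s$ preserves $Q$, and is therefore trivial. Thus $s$ is a
deck transformation, and $s=\gamma$. Since $s$ preserves orientation, the word has
even length; and every product $s_js_k$ lies in $\langle a,b,c\rangle$. This proves (2).

Finally, $abc=s_1s_4$ covers the translation $z\mapsto z-4$. It preserves $\tU$,
because $r_1,r_4$ preserve $U$ and $s_1,s_4$ fix points of $\tU$. The set $K$ is
invariant under this translation, contains its fixed point $\infty$ as well as
$r_2(\infty)=0$, and misses $2$. So $K$ meets each of the intervals $[-2,2]$ and
$[-2,6]$ in a Cantor set in its interior. Choose an increasing homeomorphism
$\phi:[-2,2]\to[-2,6]$ matching these Cantor sets, and extend it to $\R$ by the rule
$\phi(x+4)=\phi(x)+8$. Then
$$x+iy\mapsto \phi(x)+iy$$
is an element of $\Homeo^+(\Sigma)$ that preserves $U$ and conjugates
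$z\mapsto z-4$ to $z\mapsto z-8$. Let $q\in G$ be its lift preserving $\tU$. The
elements $q(abc)q^{-1}$ and $(abc)^2$ cover the same map and both preserve $\tU$, so
they are equal. This proves (3).
\end{proof}

\section{The Farey action}\label{sec:Farey}

Let $\Lambda$ be the abstract group $\langle a,b,c\mid a^2,b^2,c^2\rangle$. It acts
on the hyperbolic plane $\HH^2$, and on the circle $\partial\HH^2=\R\cup\{\infty\}$, by
$$a(\xi)=\frac{\xi-2}{\xi-1},\qquad b(\xi)=\frac{\xi-1}{2\xi-1},\qquad
c(\xi)=-\frac{1}{\xi}.$$
We call this the {\em Farey action}. The three generators are the half-turns in
$\PSL_2(\Z)$ that flip the ideal triangle with vertices $\infty,0,1$ across its sides
$\{1,\infty\}$, $\{0,1\}$ and $\{\infty,0\}$ respectively. The dual graph of the
Farey tessellation is a tree, so $\Lambda$ acts simply transitively on the triangles.
Thus $\Lambda$ embeds in $\PSL_2(\Z)$ with index $3$, and is transitive on the vertex
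set $V=\Q\cup\{\infty\}$. The stabilizer of $\infty$ therefore has index $3$ in the
integer translations, so it is generated by $abc:\xi\mapsto\xi+3$.

The following lemma is a variant of Matsuda's characterization \cite{Matsuda} of the
standard action of the modular group.

\begin{lemma}\label{lemma:Farey}
Let $\Lambda$ act on $S^1$ by orientation-preserving homeomorphisms, so that each of
$a,b,c$ acts nontrivially and $abc$ has a fixed point. Then for one of the two
orientations of $S^1$, this action is semiconjugate to the Farey action.
\end{lemma}
\begin{proof}
Let $x$ be fixed by $abc$. The formula $P(g\infty)=gx$ defines an equivariant map
$P:V\to S^1$. A nontrivial orientation-preserving involution of the circle has no
fixed point, and any two of $P(\infty),P(0),P(1)$ are exchanged by one of $a,b,c$. So
these three points are distinct. Orient $S^1$ so that $P$ preserves their circular
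order. By equivariance, $P$ preserves the circular order of the vertices of every
Farey triangle.

It follows that $P$ is injective and order-preserving on the vertices of any ideal
polygon made of finitely many Farey triangles. To see this, add the triangles one at
a time. Suppose a positively ordered triangle $(u,w,v)$ is attached along the side
$\{u,v\}$. By induction, the old vertices other than $u,v$ map into the open arc from
$P(v)$ to $P(u)$, while the new vertex $w$ maps into the open arc from $P(u)$ to
$P(v)$, as required. Since such polygons exhaust the tessellation, $P$ is injective
and order-preserving on $V$.

As $V$ is dense in $\partial\HH^2$, there is a unique monotone degree one map
$h:S^1\to\partial\HH^2$ with $h\circ P=\mathrm{id}$. On universal covers it is given
by $\tilde h(y)=\sup\{v:\tilde P(v)\le y\}$. It is continuous because its image is
dense, and equivariant because it is unique.
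\end{proof}

\section{Rigidity of the simple circle}\label{sec:rigidity}

We can now prove the main theorem. The passage from $\pi$ to the whole group follows
Mann--Wolff \cite[\S~2.1]{Mann_Wolff}.

\begin{thm}[Rigidity]\label{thm:rigidity}
Let $\rho:\Gamma\to\Homeo^+(S^1)$ be a nontrivial homomorphism. For one of the two
orientations of $S^1$, the action $\rho$ is semiconjugate to the action on the simple
circle. Moreover $\rho$ has a unique minimal set, and the semiconjugacy collapses
exactly the closures of its gaps.
\end{thm}
\begin{proof}
Regard $\rho$ as an action of $G$ through the surjection $G\to\Gamma$, and let
$a,b,c$ be as in Proposition~\ref{prop:involutions}. Each of them acts nontrivially,
by Proposition~\ref{prop:normal}. Recall that the rotation number in $\R/\Z$ is
invariant under conjugation, doubles under squaring, and vanishes exactly for maps
with a fixed point \cite[\S~5]{Ghys}. The rotation number $\theta$ of $\rho(abc)$
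thus satisfies $\theta=2\theta$, so $\rho(abc)$ has a fixed point. For a suitable
orientation of $S^1$, Lemma~\ref{lemma:Farey} gives a $\Lambda$-equivariant
semiconjugacy
$$h:S^1\to\partial\HH^2.$$
Since $h$ is onto and the Farey action is faithful, the natural map $\Lambda\to G$ is
injective. So we may write $\pi\subset\Lambda\subset G$. An infinite normal subgroup
of a Fuchsian lattice has the whole circle as its limit set; it therefore acts
minimally on $\partial\HH^2$, and the attracting fixed points of its hyperbolic
elements are dense (see \cite[\S~5.3]{Beardon}). This applies to $\pi$.

\smallskip

We claim that $\rho$ descends through $h$ to an action of $G$. Let $C\subset S^1$ be
the set of points at which $h$ is not locally constant. It is nonempty, closed and
$\pi$-invariant, and the closures of its gaps are the fibers of $h$ that are not
points. Let $Y$ be any nonempty closed $\pi$-invariant subset of $S^1$. By minimality
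$h(Y)=\partial\HH^2$, so $Y$ meets every fiber of $h$. By monotonicity, every
neighborhood of a point of $C$ contains an entire fiber. Hence $C\subset Y$, and $C$
is the unique minimal set of $\pi$. Since $\pi$ is normal, $G$ preserves $C$. Thus
$C$ is also the unique minimal set of $G$, and $G$ permutes the fibers of $h$. We
obtain an action $\bar\rho$ of $G$ on $\partial\HH^2$ that extends the Farey action
and makes $h$ equivariant, as claimed.

\smallskip

The action $\bar\rho$ does not depend on $\rho$. Indeed, let $g\in G$ and let
$\gamma\in\pi$ be hyperbolic. Both $\gamma$ and $g\gamma g^{-1}$ lie in $\pi$, where
$\bar\rho$ is the Farey action, and $\bar\rho(g)$ must take the attracting fixed point
of the first to that of the second. This determines $\bar\rho(g)$ on a dense set,
without reference to $\rho$.

\smallskip

In particular, the action on the simple circle has an equivariant monotone map
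$h_S:S^1_S\to\partial\HH^2$ to the same action $\bar\rho$. Its minimal set is all of
$S^1_S$, so $h_S$ is a homeomorphism. Then $h_S^{-1}\circ h$ is the required
semiconjugacy.
\end{proof}

\begin{rmk}\label{rmk:simple}
The simple circle enters only in the last paragraph, to give $\bar\rho$ its name. The
rest of the proof shows, using no result of \cite{CC_rigidity}, that every nontrivial
action has a unique minimal set, and that collapsing its gaps always yields one and
the same minimal action. This applies to the conical circle, so it also justifies the
description of $S^1_S$ in the introduction. In \cite{CC_rigidity} the minimal set of
the conical circle is specified explicitly, as the set of short and long simple rays.
That identification is a separate result \cite[Theorem~3.4]{CC_rigidity}, which we do
not reprove.
\end{rmk}

\end{document}
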